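\documentclass[12pt]{amsart}
\usepackage{amssymb, fullpage}
\usepackage[mathscr]{euscript}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\Sa}[1]{\mathscr{#1}}
\newcommand{\Cal}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\vs}{\mathrm{Vec}}
\newcommand{\ovs}{\mathrm{OVec}}

\begin{document}
\title{Trace definability is complete analytic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that trace definability is a complete analytic quasi-order and that trace equivalence is a complete analytic equivalence relation, confirming a conjecture of Walsberg. This holds already for strongly minimal theories, for o-minimal theories, for $\aleph_0$-categorical theories, and for theories of graphs of bounded degree.
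\end{abstract}
\maketitle

\section*{Introduction}
How much of a first order theory must be forgotten before theories can be classified?
Walsberg~\cite{W1} proposed the following way of forgetting.
A {\bf trace definition} of $\Sa M$ in $\Sa N$ is a map $\tau\colon M\to N^n$ under which every $\Sa M$-definable set is the pullback of an $\Sa N$-definable set.
A theory $T$ {\bf trace defines} $T^*$ if a model of $T^*$ has a trace definition in a model of $T$, and two theories are {\bf trace equivalent} if this holds in both directions.
The relation is coarse enough to identify $(\Z;+,<)$ with $(\R;+,<)$, yet it remembers stability, superstability, NIP, and many other dividing lines.

\medskip
Walsberg classified countable unary theories modulo trace equivalence, obtaining a chain of length $\omega_1+1$, and expected that other natural classes can also be classified.
He deduced that trace equivalence on arbitrary countable theories is not Borel, and conjectured that it is complete analytic~\cite[Introduction]{W1}.
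We prove the conjecture.
We also show that the full complexity occurs in the classes where a classification would be most expected.

\begin{thmA}
On each of the following classes of countable theories, trace definability is a complete analytic quasi-order and trace equivalence is a complete analytic equivalence relation.
\begin{enumerate}[leftmargin=*]
\item Strongly minimal theories.
\item O-minimal theories.
\item $\aleph_0$-categorical theories.
\item Theories of graphs of bounded degree.
\end{enumerate}
\end{thmA}

Hence none of these classes can be classified modulo trace equivalence, in a Borel way, by countable structures or by the orbits of a Polish group action~\cite{KL}.
Graphs of bounded degree have binary superstable theories, so (4) shows that the unary classification does not extend to the next arity.
Moreover these graphs all have the same local trace equivalence class, that of an infinite set~\cite[Thm.~D]{W2}.
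Item (3) contrasts with the theorem of Nies, Schlicht, and Tent that bi-interpretability of $\aleph_0$-categorical structures is essentially countable~\cite{NST}.
Our examples for (3) are homogeneous in infinite languages, so they do not bear on the conjectures of \cite{W1} about finitely homogeneous structures.

\medskip
The examples for (1) and (2) are vector spaces, and here we determine trace definability exactly.
Let $\vs_F$ be the theory of infinite vector spaces over a field $F$.
When $F$ is ordered let $\ovs_F$ be the theory of non-zero ordered $F$-vector spaces.

\begin{thmB}
Let $E$ and $F$ be fields.
\begin{enumerate}[leftmargin=*]
\item $\vs_F$ trace defines $\vs_E$ if and only if $\vs_F$ interprets $\vs_E$ if and only if $E$ embeds into a finite extension of $F$.
\item If $F$ is ordered then $\ovs_F$ trace defines $\vs_E$ if and only if $E$ embeds into a finite extension of the residue field of a convex subring of $F$.
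\end{enumerate}
\end{thmB}

For example, $(\R;+,<,x\mapsto\lambda x)$ is trace equivalent to $(\R;+,<)$ when $\lambda$ is algebraic~\cite[Thm.~D]{W2}, and Theorem~B(2) shows that this fails when $\lambda$ is transcendental.
The vector space examples also settle the complexity of ordinary interpretability.

\begin{thmC}
Interpretability is a complete analytic quasi-order, and mutual interpretability is a complete analytic equivalence relation, on countable strongly minimal theories and on countable o-minimal theories.
\end{thmC}

All our reductions start from the normal form of Louveau and Rosendal~\cite{LR}.
Their work has led to completeness results for embeddability of abelian groups~\cite{CT}, fields~\cite{BCM}, and real closed fields~\cite{CMMS}.
The new difficulty is that a trace definition is an arbitrary map into tuples which need not respect any symbol of the language.
In Section~\ref{s:vec} we use the Graham-Rothschild theorem to extract an approximately linear map from it.
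In Section~\ref{s:fields} we code trees into fields of scalars, using the prime divisibility coding of Hjorth~\cite{Hj} and Downey-Montalb\'an~\cite{DM}.
Section~\ref{s:cat} treats $\aleph_0$-categorical theories.
Raising arities to secure $\aleph_0$-categoricity is an idea of Hrushovski, see \cite[\S 7.4]{Ho}, but we have to do so without trace defining every structure.
Section~\ref{s:graphs} treats graphs.
It uses a diagonalization by counting in the spirit of Hatami and Hatami~\cite{HH}.

\section*{Conventions and background}
Theories are complete and have infinite models.
Definitions and interpretations may use parameters.
We write $T^*\le T$ when $T$ trace defines $T^*$, and $\Sa M\le\Sa N$ when $\Th(\Sa M)\le\Th(\Sa N)$.
Fact~\ref{f:basic} is taken from \cite[\S 1 and Thm.~C]{W1}. We use (1)--(3) freely.

\begin{fact}\label{f:basic}\leavevmode
\begin{enumerate}[leftmargin=*]
\item The relation $\le$ is transitive and is implied by interpretability.
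\item If $T^*\le T$ then every model of $T^*$ has a trace definition in every sufficiently saturated model of $T$.
\item If $\Sa M$ has quantifier elimination then $\tau\colon M\to N^n$ is a trace definition as soon as every parameter-free atomic formula of $\Sa M$ defines the pullback of an $\Sa N$-definable set.
\item A theory which is not totally transcendental trace defines every structure in a countable unary relational language.
\end{enumerate}
\end{fact}

We view countable structures as points of the Polish space $\mathrm{Mod}(L)$ of $L$-structures on $\N$, where $L$ has countably many relations of each arity.
The relation $\le$ is analytic, as it is witnessed by a countable model, a map, and an assignment of formulas to formulas.
The same holds for interpretability.
An analytic quasi-order is {\bf complete on} a class if every analytic quasi-order on a Polish space has a Borel reduction to it with values in that class.
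Every analytic equivalence relation then reduces to the associated equivalence relation, so we only need to treat quasi-orders.

\section{Labelled trees}\label{s:trees}
Let $\T=\bigcup_k 2^k\times\omega^k$, ordered by extension.
A {\bf node} $t=(u,s)\in\T$ has length $|t|=|u|$ and {\bf label} $\ell(t)=u$.
If $t$ is not the root then $t^-$ is its predecessor.
A {\bf tree} is a subset of $\T$ which is closed under initial segments and which, for some $x\in2^\omega$, contains every node whose label is an initial segment of $x$.
(The second condition is only a convenience for Section~\ref{s:graphs}.)
We let $p[S]$ be the set of $z\in2^\omega$ such that $S$ contains an infinite chain of nodes labelled by initial segments of $z$.

\medskip
Given $\alpha\in\omega^\omega$ and $t=(u,s)$ of length $k$, let $t+\alpha=(u,s+\alpha|k)$, where addition is coordinatewise.
The map $t\mapsto t+\alpha$ is an order embedding of $\T$ which preserves labels.
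We write $S\sqsubseteq S'$ if $S+\alpha\subseteq S'$ for some $\alpha$.
Fact~\ref{f:LR} is part of \cite[Thm.~2.4]{LR}.

\begin{fact}\label{f:LR}
Let $R$ be an analytic quasi-order on $2^\omega$.
There is $\Sigma\subseteq\bigcup_k2^k\times2^k\times\omega^k$, closed under initial segments, such that:
\begin{enumerate}[leftmargin=*]
\item $xRy$ if and only if there is $\alpha\in\omega^\omega$ with $(x|k,y|k,\alpha|k)\in\Sigma$ for all $k$.
\item $(u,u,s)\in\Sigma$ whenever $|u|=|s|$.
\item If $(u,v,s)\in\Sigma$ and $(v,w,s')\in\Sigma$ then $(u,w,s+s')\in\Sigma$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{l:crit}
Suppose that $S\mapsto\Sa M_S$ is a Borel map from trees to countable structures and that the following hold for all trees $S,S'$.
\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=*]
\item If $S\sqsubseteq S'$ then $\Sa M_S\le\Sa M_{S'}$.
\item If $\Sa M_S\le\Sa M_{S'}$ then $p[S]\subseteq p[S']$.
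\end{enumerate}
Then $\le$ is complete on the class of all $\Sa M_S$.
So is any analytic quasi-order which is contained in $\le$ and satisfies \textup{(A)}.
\end{lemma}

\begin{proof}
It suffices to reduce an analytic quasi-order $R$ on $2^\omega$.
Let $\Sigma$ be as in Fact~\ref{f:LR}.
Let $S_y$ be the set of $(u,s)$ with $(u,y|k,s)\in\Sigma$, where $k=|u|$.
By (2) this is a tree, and by (1) we have $p[S_y]=\{x:xRy\}$.
If $\alpha$ witnesses $xRy$ then $S_x+\alpha\subseteq S_y$ by (3), so $\Sa M_{S_x}\le\Sa M_{S_y}$.
Conversely, if $\Sa M_{S_x}\le\Sa M_{S_y}$ then $x\in p[S_x]\subseteq p[S_y]$, so $xRy$.
\end{proof}

\section{Trace definability between vector spaces}\label{s:vec}
We prove Theorem~B.
We first make a trace definition indiscernible, then find approximately linear functions in the span of its coordinates, and finally let $E$ act on those functions.

\subsection{Indiscernible pictures of affine space}
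A {\bf $k$-parameter word} over a set $A$ is a word in the letters of $A$ and variables $\xi_1,\ldots,\xi_k$ in which every variable occurs, with the first occurrences in this order.
If $w$ is such a word and $v$ is a word of length $k$ then $w(v)$ is the result of substituting the entries of $v$ for the variables.
Fact~\ref{f:GR} is the Graham-Rothschild theorem~\cite{GR}, applied successively for $k=0,\ldots,d$.

\begin{fact}\label{f:GR}
For finite $A$ and $d,r\in\N$ there is $N$ with the following property.
For every $r$-coloring of the parameter words of length $N$ over $A$ there is a $d$-parameter word $w$ of length $N$ such that, for each $k\le d$, the color of $w(v)$ is the same for all $k$-parameter words $v$ of length $d$.
\end{fact}

Fix a field $E$, a dense linear order $I$ without endpoints, and a function $c\colon I\to E$ with every fiber dense.
We call elements of $I$ positions.
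Let $X$ be the set of functions $I\to E$ which differ from $c$ at finitely many positions.
We view $\bar x=(x_0,\ldots,x_m)\in X^{m+1}$ as a matrix with rows $x_i$ and one column $(x_0(p),\ldots,x_m(p))$ for each position $p$.
The {\bf profile} of $\bar x$ is the finite list of its distinct non-constant columns, in order of first appearance.
A tuple $\lambda=(\lambda_0,\ldots,\lambda_m)$ from $E^\times$ is {\bf balanced} if $m\ge2$ and $\sum\lambda_i=0$.

\begin{lemma}\label{l:picture}
Suppose that $T$ trace defines $\vs_E$.
Then there are models $B\prec W$ of $T$ and a map $\tau\colon X\to W^n$ such that:
\begin{enumerate}[leftmargin=*]
\item The type of $\tau(\bar x)$ over $B$ depends only on the length and profile of $\bar x$.
\item For every balanced $\lambda$ the set $\{\bar x:\sum\lambda_ix_i=0\}$ is the pullback of a $B$-definable set.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau_0$ be a trace definition of $\bigoplus_\omega E$ in $B\models T$.
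For each balanced $\lambda$ fix a formula over $B$ whose pullback is defined by $\sum\lambda_ix_i=0$.
We apply compactness to obtain (1) and (2) with these formulas.
Finitely many elements of $X$ agree outside some $d$ positions, and take values there in a finite set $A\subseteq E$.
So we may replace $X$ by $A^d$, and replace types by a finite set $\Phi$ of formulas.

Take $N$ large and identify $E^N$ with a subspace of $\bigoplus_\omega E$.
For $k\le d$, color a $k$-parameter word $w$ of length $N$ by the truth values of $\varphi(\tau_0w(a_0),\ldots,\tau_0w(a_m))$ for all $\varphi\in\Phi$ and $a_i\in A^k$.
Let $w$ be given by Fact~\ref{f:GR} and set $\tau(a)=\tau_0w(a)$ for $a\in A^d$.
A tuple from $A^d$ whose profile has $k$ columns is $(v(a_0),\ldots,v(a_m))$ for a $k$-parameter word $v$, where the $a_i$ are the rows of the profile.
This gives (1).
The map $a\mapsto w(a)$ is the restriction of an affine injection, so it preserves and reflects balanced equations.
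This gives (2).
\end{proof}

\subsection{Linearization}
Now let $T$ be $\vs_F$ or $\ovs_F$, and let $B,W,\tau$ be as in Lemma~\ref{l:picture}.
Let $\Cal H$ be the $F$-span of the $n$ coordinates of $\tau$.
Fix a nonempty bounded open interval $J\subseteq I$, and let $V$ be the $E$-vector space of functions $I\to E$ with finite support contained in $J$.
Given $h\in\Cal H$ define $\hat h\colon V\to W$ by $\hat h(v)=h(c+v)-h(c)$.
These functions form an $F$-vector space $\Cal F$ of dimension at most $n$.

\begin{lemma}\label{l:linear}
For every balanced $\lambda$ there are $f_0,\ldots,f_m\in\Cal F$ with the following property.
\begin{enumerate}[leftmargin=*]
\item If $T=\ovs_F$ then there is $\eta>0$ in $W$ such that $|\sum f_i(v_i)|\le\eta$ whenever $\sum\lambda_iv_i=0$, and some $f_i$ is not bounded by any integer multiple of $\eta$.
\item If $T=\vs_F$ then $\sum f_i(v_i)=0$ whenever $\sum\lambda_iv_i=0$, and some $f_i$ is non-zero.
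\end{enumerate}
\end{lemma}

\begin{proof}
Call a column $a$ {\bf true} if $\sum\lambda_ia_i=0$, so constant columns are true.
Fix a column $a^*$ which is not true.
For each $i$ let $a^i$ be the true column which agrees with $a^*$ outside row $i$.
Let $\pi$ range over finite lists of distinct non-constant true columns.
Tuples of profile $\pi$ solve the equation $\sum\lambda_ix_i=0$, and tuples of profile $\pi a^*$ do not.

\medskip
We first treat the ordered case.
By quantifier elimination the equation is decided by comparing finitely many functions of the form $L(\bar x)=\sum h_i(x_i)$, with $h_i\in\Cal H$, to elements of $B$.
The outcome of each comparison depends only on the profile.
So for each $\pi$ one of these functions, or its negative, satisfies
\begin{equation}\label{e:sep}
L(\bar x)<L(\bar y)\quad\text{whenever $\bar x$ has profile $\pi$ and $\bar y$ has profile $\pi a^*$.}
\end{equation}
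There are only finitely many candidates for $L$.
We may therefore fix $L=\sum h_i(x_i)$ so that every finite set of non-constant true columns is contained in a list $\pi$ satisfying \eqref{e:sep}.
We show that $f_i=\hat h_i$ works.

We {\bf pad} finitely many solutions of the equation as follows.
Choose such a $\pi$ containing all their non-constant columns.
Write $\pi$ into each of them at the same positions, to the left of all positions under discussion.
The padded tuples have profile $\pi$, and writing $a^*$ at a later position gives profile $\pi a^*$.
Padding makes the same change to the $i$th row of every tuple.
By Lemma~\ref{l:picture}(1) it does not affect linear inequalities between the values of $h_i$ on these rows.

\medskip
Fix $i$ and set $h=h_i$, $\alpha=a^i_i$, and $\beta=a^*_i$.
Let $e_r$ be the function with value $\beta-\alpha$ at $r$ and $0$ elsewhere.
When $x(r)=\alpha$ let $\delta_r(x)=h(x+e_r)-h(x)$.
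Suppose that $x(r)=\alpha$, and that $v,w\colon I\to E$ have disjoint finite supports not containing $r$.
We claim that
\begin{equation}\label{e:rect}
\delta_r(x)>0\qquad\text{and}\qquad h(x)+h(x+v+w)<h(x+v+e_r)+h(x+w+e_r).
\end{equation}
Let $\bar x$ have column $a^i$ at $r$, and the constant column $x(p)$ at every other position $p$.
Pad $\bar x$.
Writing $a^*$ at $r$ changes only row $i$, so \eqref{e:sep} gives the first inequality.
For the second, choose distinct rows $j,j'\ne i$.
Let $\bar v$ have $v$ in row $i$, $-\lambda_iv/\lambda_j$ in row $j$, and $0$ in the other rows.
Define $\bar w$ in the same way from $w$ and $j'$.
Pad the four solutions $\bar x$, $\bar x+\bar v$, $\bar x+\bar w$, $\bar x+\bar v+\bar w$, and write $a^*$ at $r$ in the middle two.
By \eqref{e:sep} the sum of $L$ over the outer two is less than its sum over the middle two.
All rows other than $i$ cancel, which proves the claim.

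The profile of $(x+e_r,x+e_t)$ depends only on the order of $r$ and $t$.
So for $\prec$ either the order of $I$ or its reverse, we have $\delta_r(x)\le\delta_t(x)$ whenever $r\prec t$ and $x(r)=x(t)=\alpha$.
An {\bf $i$-triple} consists of distinct positions $r,s,t$ with $r\prec t$, $c(r)=c(s)=\alpha$, and $c(t)=\beta$.
Suppose that $x$ agrees with $c$ on such a triple, and that $y\in X$ has value $\alpha$ at $r,s,t$.
Then
\begin{equation}\label{e:triple}
\delta_s(x)<h(y+e_r+e_s+e_t)-h(y).
\end{equation}
To see this, apply \eqref{e:rect} at $y$ with $v=x-e_t-y$ and $w=e_s+e_t$, and use $h(x-e_t+e_r)\le h(x)$.

\medskip
Choose an $i$-triple $r_i,s_i,t_i$ lying $\prec$-below $J$, taking these triples disjoint as $i$ varies.
Let $\eta_i$ be the right side of \eqref{e:triple} for this triple and $y=c-e_{t_i}$.
Suppose that $x$ agrees with $c$ on this triple, and that $v,w$ have disjoint finite supports avoiding it.
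Applying \eqref{e:triple}, and \eqref{e:rect} to both $(x,v,w)$ and $(x+v,-v,w)$, we get
\begin{equation}\label{e:bound}
0<\delta_{s_i}(x)<\eta_i\qquad\text{and}\qquad|h(x+v+w)-h(x+v)-h(x+w)+h(x)|<2\eta_i.
\end{equation}

We next show that $\hat h_i$ is not bounded by an integer multiple of $\eta_i$.
Note that $\eta_i$ is a sum of three terms $\delta_p(x)$, where $p$ is $\prec$-below $J$ and $x$ agrees with $c$ on $J$.
If $r,s,t$ is an $i$-triple in $J$ then each such term is at most $\delta_s(x)$.
So the right side of \eqref{e:triple} exceeds $\eta_i/3$ for any $i$-triple in $J$ and any permitted $y$.
Take $6N$ disjoint $i$-triples in $J$.
Start at $c-\sum e_t$, where $t$ runs over their third entries, and add $e_r+e_s+e_t$ for one triple at a time.
This increases $h$ by more than $2N\eta_i$.
Both endpoints are in $c+V$, so $|\hat h_i|$ takes a value above $N\eta_i$.

\medskip
Finally, suppose that $\bar v\in V^{m+1}$ satisfies $\sum\lambda_iv_i=0$.
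Let $\bar x$ have column $a^0$ at $s_0$, and the constant column $c(p)$ at every other position $p$.
Pad $\bar x$ and $\bar x+\bar v$, to the left of $J$ and of the chosen triples, obtaining $\bar x'$ and $\bar x'+\bar v$.
Row $i$ of $\bar x'$ is $c+w_i$, where $w_i$ vanishes on $J$ and on $r_i,s_i,t_i$.
Writing $a^*$ at $s_0$ in either padded tuple increases $L$ by less than $\eta_0$, and by \eqref{e:sep} it takes $L$ above its value on the other.
Hence $|L(\bar x'+\bar v)-L(\bar x')|<\eta_0$.
By \eqref{e:bound}, $h_i(c+w_i+v_i)-h_i(c+w_i)$ is within $2\eta_i$ of $\hat h_i(v_i)$.
So (1) holds with $\eta=(2m+3)\max_i\eta_i$.

\medskip
We now treat the unordered case.
As above there are $L=\sum h_i(x_i)$ and $b\in B$ such that, for lists $\pi$ containing any given finite set of non-constant true columns, $L=b$ holds on exactly one of the profiles $\pi$ and $\pi a^*$.
Define $\delta_r$ using row $0$.
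Suppose that $L=b$ holds on $\pi a^*$.
Take a padded tuple with column $a^0$ at two later positions, and replace first one and then both by $a^*$.
The two resulting tuples have profile $\pi a^*$.
So $\delta_r$ vanishes at one point, hence everywhere, and $L=b$ also holds on $\pi$, a contradiction.
Therefore $L=b$ holds on $\pi$ and fails on $\pi a^*$.
Then $\delta_r$ never vanishes, so $\hat h_0\ne0$.
The argument for \eqref{e:rect}, without writing $a^*$, shows that the second differences in \eqref{e:bound} are zero for all $x$ and all disjointly supported $v,w$.
If $\sum\lambda_iv_i=0$, pad $(c,\ldots,c)$ and $(c,\ldots,c)+\bar v$.
Then $L=b$ on both, so $\sum\hat h_i(v_i)=0$.
\end{proof}

\subsection{The action of the scalars}

\begin{proof}[Proof of Theorem~B]
Suppose that $T$ is $\vs_F$ or $\ovs_F$ and that $T$ trace defines $\vs_E$.
Let $\Lambda$ range over nonempty finite subsets of $E^\times$.
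Apply Lemma~\ref{l:linear} to the balanced tuple which lists $1,-1$ followed by $\mu,-\mu$ for each $\mu\in\Lambda$.
For functions into $W$, let $\approx$ be equality in the unordered case, and equality up to an error bounded by an integer multiple of $\eta$ in the ordered case.
Let $g_i(v)=f_i(v/\lambda_i)$.
Then $g_i(0)=0$, and $\sum g_i(v_i)\approx0$ when $\sum v_i=0$.
For distinct $i,j,l$ we get $g_i(v)\approx-g_l(-v)\approx g_j(v)$.
Hence $g_0(v)+g_0(w)\approx-g_2(-v-w)\approx g_0(v+w)$.
So $f_\Lambda=f_0$ satisfies
\[
f_\Lambda\not\approx0,\qquad f_\Lambda(v+w)\approx f_\Lambda(v)+f_\Lambda(w),\qquad f_\Lambda(\lambda_iv)\approx f_i(v).
\]

We produce a field $K$, a $K\otimes_\Z E$-module $Q$, and a finite-dimensional $K$-subspace $Q_0$, such that $\{q\in Q_0:\Lambda q\subseteq Q_0\}\ne0$ for every $\Lambda$.
In the unordered case let $K=F$, let $Q$ consist of the additive maps $V\to W$ with $(\mu f)(v)=f(\mu v)$, and let $Q_0=Q\cap\Cal F$.

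In the ordered case let $C(f)$ be the convex subgroup of $W$ generated by the image of $f$.
Note that $\eta\in C(f_\Lambda)$.
Furthermore $f_\Lambda$ is not bounded by an element of $C(f_\Lambda)$.
Indeed, once $|f_\Lambda(v)|$ exceeds a fixed multiple of $\eta$, approximate additivity gives $|f_\Lambda(Nv)|\ge N|f_\Lambda(v)|/2$ for all $N$.

The groups $C(f)$, for non-zero $f\in\Cal F$, lie in at most $n$ orbits under multiplication by $F^\times$.
Otherwise there is a non-trivial relation $\sum b_jf'_j=0$ in $\Cal F$ with the groups $C(b_jf'_j)$ non-zero and distinct.
The largest of these groups is then contained in the sum of the others, which is impossible.
After rescaling, we may therefore suppose that $C(f_\Lambda)$ is a fixed group $C$ for cofinally many $\Lambda$.

Let $O=\{b\in F:bC\subseteq C\}$.
This is a convex subring of $F$, and we let $K$ be its residue field.
Call a function into $C$ bounded if its absolute value is bounded by an element of $C$.
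Let $Q$ be the group of $f\colon V\to C$ for which $f(v+w)-f(v)-f(w)$ is bounded, modulo the bounded functions.
If $b\in O$ is not a unit then $bC$ is a proper convex subgroup of $C$, so $b$ annihilates $Q$.
Hence $Q$ is a $K$-vector space, and $(\mu f)(v)=f(\mu v)$ makes it a $K\otimes_\Z E$-module.
Let $Q_0$ consist of the classes represented in $\Cal F$.
An $F$-linear relation can be scaled to have coefficients in $O$ with one equal to $1$, so $\dim_KQ_0\le n$.
The classes of the $f_\Lambda$ give the required property for cofinally many $\Lambda$, hence for all.

In either case finite-dimensionality shows that $\{q\in Q_0:Eq\subseteq Q_0\}$ is non-zero.
It is a $K\otimes_\Z E$-module of finite dimension over $K$.
A simple submodule is isomorphic to a field quotient of $K\otimes_\Z E$, which is a finite extension of $K$ containing a copy of $E$.

\medskip
We now prove the converses.
If $E$ embeds into an extension of $K$ of degree $d$, then the $d$th power of any $K$-vector space carries a definable $E$-vector space structure.
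So $\vs_K$ interprets $\vs_E$, which finishes (1).
For (2) let $O$ be a convex subring of $F$ with maximal ideal $\mathfrak m$ and residue field $K$, and let $\tau\colon K\to O$ be a section of the residue map.
In an elementary extension of the ordered $F$-vector space $F$, take $\varepsilon$ above $\mathfrak m$ and below every positive unit of $O$.
For $b_i,x_i\in K$ we have $\sum b_ix_i=0$ if and only if $|\sum\tau(b_i)\tau(x_i)|<\varepsilon$.
By quantifier elimination $\ovs_F$ trace defines $\vs_K$.
\end{proof}

\section{Strongly minimal and o-minimal theories}\label{s:fields}
We code trees into ordered fields in a way that survives finite extensions and passage to residue fields.
Fix pairwise distinct primes $p_u,q_u$ for $u\in2^{<\omega}$.
Given a tree $S$, work in the $\Q$-vector space with basis $(e_t)_{t\in S}$ and set
\[
D_{p_u}=\{e_t:t\in S,\ \ell(t)=u\},\qquad D_{q_u}=\{e_t+e_{t^-}:t\in S,\ \ell(t)=u,\ |t|\ge1\}.
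\]
Let $G_S$ be the group generated by all $g/p^N$, where $p$ is one of these primes, $g\in D_p$, and $N\in\N$.

Order $\T$ linearly, first by length, then lexicographically by $u$, then lexicographically by $s$.
Every map $t\mapsto t+\alpha$ preserves this order.
Order $G_S$ by the sign of the coefficient of the largest node in the support.
Let $F_S$ be the fraction field of the group ring $\Q[G_S]$, whose monomials we write as $X^g$.
We order $F_S$ by declaring an element of $\Q[G_S]$ positive when its largest monomial has positive coefficient.

\begin{lemma}\label{l:residue}
The residue field of any convex subring $O$ of $F_S$ embeds into $F_S$.
\end{lemma}

\begin{proof}
Let $H$ be the convex subgroup of those $g\in G_S$ such that $X^g$ is a unit of $O$.
Every non-zero element of $\Q[H]$ is a unit.
Every non-zero element of $\Q[G_S]$ has the form $X^g(a+b)$, with $0\ne a\in\Q[H]$ and $b$ in the maximal ideal.
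So the fraction field of $\Q[H]$ lies in $O$ and maps onto the residue field.
\end{proof}

\begin{lemma}\label{l:roots}
Let $K$ be a finite extension of $F_S$ and $p$ be one of the primes above.
If $f\in K$ is a $p^N$th power in $K$ for every $N$ then $f$ is algebraic over $\Q(X^g:g\in D_p)$.
\end{lemma}

\begin{proof}
Work in an algebraic closure of $K$, and let $k$ be the algebraic closure of $\Q(X^g:g\in D_p)$.
Suppose that $p\in\{p_u,q_u\}$ and let $D'=\{e_t:\ell(t)\ne u\}$.
Then $D_p\cup D'$ is a basis of $\bigoplus_{t\in S}\Z e_t$, so $K_0=k(X^g:g\in D')$ is purely transcendental over $k$.
Every monomial of $F_S$ has an $m$th power in $K_0$ for some $m$ prime to $p$.
By Kummer theory, finite subextensions of $kF_S/K_0$ have degree prime to $p$.
As $kK/kF_S$ is finite, the power of $p$ dividing $[K_0(a):K_0]$ is bounded for $a\in K$.

Suppose that $f\notin k$.
By exchange there is a subfield $k_1$ of $K_0$ such that $f$ is transcendental over $k_1$ and $K_0(f)$ is finite over $k_1(f)$.
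If $a^{p^N}=f$ then $p^N=[k_1(a):k_1(f)]$ divides $[K_0(a):K_0(f)]\,[K_0(f):k_1(f)]$.
For large $N$ this contradicts the bound.
\end{proof}

\begin{proposition}\label{p:fields}
If $F_S$ embeds into a finite extension $K$ of $F_{S'}$ then $p[S]\subseteq p[S']$.
\end{proposition}

\begin{proof}
Let $\iota$ be the embedding.
The differentials $\omega_r=dX^{e_r}/X^{e_r}$, for $r\in S'$, form a $K$-basis of $\Omega_{K/\Q}$.
For $t\in S$ let $\psi_t=d\iota(X^{e_t})/\iota(X^{e_t})$.
This is non-zero as $\iota(X^{e_t})$ is transcendental.
Let $u=\ell(t)$.
Lemma~\ref{l:roots} for $p_u$, and for $q_u$ when $t$ is not the root, gives $a_r,b_r\in K$ with
\[
\psi_t=\sum_{\ell(r)=u}a_r\omega_r,\qquad\psi_t+\psi_{t^-}=\sum_{\ell(r)=u}b_r(\omega_r+\omega_{r^-}).
\]
By the first identity for $t^-$, the support of $\psi_{t^-}$ consists of nodes of length $|t|-1$.
Hence $a_r=b_r$ and $\psi_{t^-}=\sum a_r\omega_{r^-}$.
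So every node in the support of $\psi_{t^-}$ has an immediate successor in the support of $\psi_t$.
Following a branch of $S$ we obtain a branch of $S'$ with the same labels.
\end{proof}

\begin{proof}[Proof of Theorem~A(1),(2) and Theorem~C]
Recall that $\vs_F$ is strongly minimal and $\ovs_F$ is o-minimal.
Let $\Sa M_S$ be $F_S$ as a vector space over itself, or in the second case as an ordered vector space.
Each $F_S$ is a subfield of the countable field $F_\T$, and membership in $F_S$ is an open condition on $S$.
So $S\mapsto\Sa M_S$ is Borel.
If $S+\alpha\subseteq S'$ then $e_t\mapsto e_{t+\alpha}$ induces an ordered field embedding $F_S\to F_{S'}$.
Restricting scalars gives (A), even for interpretability.
If $\Sa M_S\le\Sa M_{S'}$ then in both cases $\ovs_{F_{S'}}$ trace defines $\vs_{F_S}$.
By Theorem~B(2) and Lemma~\ref{l:residue}, $F_S$ embeds into a finite extension of $F_{S'}$.
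Proposition~\ref{p:fields} gives (B).
Apply Lemma~\ref{l:crit}.
\end{proof}

\section{$\aleph_0$-categorical theories}\label{s:cat}
We attach a generic relation $R_t$ to each node $t$.
Tuples in $R_t$ have a prescribed shape, so a trace definition can only imitate $R_t$ by using a node with the same label.
Further axioms force the nodes that it uses to be comparable.

\medskip
Choose complete graphs $D_1,D_2,\ldots$ with edges colored red and blue, where $D_j$ has $m_j$ vertices in a fixed order, so that:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $m_j>4j+\sum_{i<j}m_i$, and $D_i$ embeds into $D_j$ when $i<j$.
\item If $j\ge2$ then any two vertices of $D_j$ are joined in different colors to more than $jm_{j-1}$ other vertices.
\item Every monochromatic subset of $D_j$ has size less than $m_j/2j$.
\end{enumerate}
Given the earlier graphs, a random coloring of a large enough set works with high probability.
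Fix an injection $u\mapsto j(u)$ from labels to positive even numbers.
For $t=(u,s)$ let $\sigma$ be the sum of the entries of $s$, and set
\[
J_t=\{j(u)+1,\ j(u)+3,\ \ldots,\ j(u)+2\sigma+1\},\qquad j^*(t)=\max J_t.
\]
Then $J_t$ is an initial segment of $J_{t+\alpha}$, and $j^*$ is finite-to-one.

\medskip
Our language has two disjoint graph relations, red and blue, and relations $R_t,Q_t$ for $t\in\T$.
A pair may be uncolored.
We take $Q_t$ to be symmetric and treat it as a property of sets.
Let $\Cal K_S$ be the class of finite structures satisfying the following.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $R_t$ is empty unless $t\in S$.
A tuple in $R_t$ has distinct entries and is a concatenation of {\bf blocks} indexed by $\{j(\ell(t))\}\cup J_t$.
Block $j$ enumerates a copy of $D_j$, and pairs from different blocks are uncolored.
The first block is the {\bf main block}.
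A set in $Q_t$ is a copy of $D_{j^*(t)}$, which we regard as a single block of index $j^*(t)$.
\item Suppose that $Y$ is a copy of $D_{j^*(t)}$.
Suppose also that there is a tuple with one empty place, in the main block, such that filling that place with any element of $Y$ gives a tuple in $R_t$.
Then $Q_t(Y)$.
\item If $Q_t(Y)$, $Q_{t'}(Y')$, and all pairs of distinct elements of $Y\cup Y'$ are colored, then $t$ and $t'$ are comparable.
\end{enumerate}
These axioms are universal, and any failure is witnessed on a clique of the Gaifman graph.
So $\Cal K_S$ is a free amalgamation class.
Let $\Sa M_S$ be its Fra\"iss\'e limit.
Relations hold only of distinct elements and there are finitely many of each arity.
Hence $\Sa M_S$ is $\aleph_0$-categorical, has quantifier elimination, and embeds every countable structure satisfying (a)--(c).
The limit can be built computably from $S$ and the sequence $(D_j)$, so $S\mapsto\Sa M_S$ is Borel.

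\begin{proposition}\label{p:catA}
If $S\sqsubseteq S'$ then $\Sa M_S\le\Sa M_{S'}$.
\end{proposition}

\begin{proof}
Suppose that $S+\alpha\subseteq S'$.
Erasing every $R_t$ from $\Sa M_S$ gives a structure satisfying the axioms for $S'$.
Let $\tau_1$ embed it into $\Sa M_{S'}$.

We build a second structure from the colored graph underlying $\Sa M_S$.
For each $t\in S$ add a new tuple $\bar d_t$ made of copies of $D_j$ for $j\in J_{t+\alpha}\setminus J_t$, and add no other colored pairs.
Let $R_{t+\alpha}$ consist of the tuples $\bar a\bar d_t$ with $\Sa M_S\models R_t(\bar a)$.
Let $Q_{t+\alpha}$ consist of the copies of $D_{j^*(t+\alpha)}$ in $M_S$ which contain a set satisfying $Q_t$ in $\Sa M_S$.
All other relations $R_r,Q_r$ are empty.
Then (a) is clear.
Axiom (b) follows from (b) in $\Sa M_S$, as $D_{j^*(t)}$ embeds into $D_{j^*(t+\alpha)}$.
Axiom (c) follows from (c) in $\Sa M_S$, as adding $\alpha$ preserves comparability.
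Let $\tau_2$ embed this structure into $\Sa M_{S'}$.

Equality, the colors, and the $Q_t$ are pullbacks by $\tau_1$.
Each $R_t$ is a pullback by $\tau_2$, using the parameters $\tau_2(\bar d_t)$.
So $(\tau_1,\tau_2)$ is a trace definition of $\Sa M_S$.
\end{proof}

Fact~\ref{f:NR} follows by compactness from the theorem of Ne\v set\v ril and R\"odl~\cite{NR} that the ordered members of a free amalgamation class form a Ramsey class.
Compare \cite[\S 2.1]{W1}.
The compactness argument involves only finitely many relations at a time.

\begin{fact}\label{f:NR}
Let $\Cal K$ be a free amalgamation class in a countable relational language, with finitely many structures of each size.
Let $(\Sa U,<)$ be the Fra\"iss\'e limit of its linearly ordered members, and suppose that $T$ trace defines $\Sa U$.
Then there are $\Sa N\models T$, $B\subseteq N$, and $\tau\colon U\to N^n$ such that every basic relation of $\Sa U$ is the pullback of a $B$-definable set, and the type of $\tau(\bar a)$ over $B$ depends only on the quantifier-free type of $\bar a$ in $(\Sa U,<)$.
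\end{fact}

\begin{proposition}\label{p:catB}
If $\Sa M_S\le\Sa M_{S'}$ then $p[S]\subseteq p[S']$.
\end{proposition}

\begin{proof}
Let $(t_k)_k$ be a branch of $S$ with $\ell(t_k)=z|k$.
We regard edges of a graph as red and non-edges as blue.
Let $\Cal K$ be the class of finite graphs with relations $P_k$, where $P_k$ holds only of tuples enumerating a copy of $D_{j(z|k)}$.
Let $(\Sa U,<)$ be as in Fact~\ref{f:NR}.

We first note that $\Sa U\le\Sa M_S$.
For each $k$ add to $U$ a new tuple $\bar d_k$ made of copies of $D_j$ for $j\in J_{t_k}$, adding no other colored pairs.
Declare $R_{t_k}(\bar a\bar d_k)$ when $P_k(\bar a)$, and let $Q_{t_k}$ hold of all copies of $D_{j^*(t_k)}$.
As the $t_k$ are comparable, this structure satisfies (a)--(c) and so embeds into $\Sa M_S$.
Hence $\Sa U\le\Sa M_{S'}$.
Fix $\Sa N\equiv\Sa M_{S'}$, $B$, and $\tau=(\tau_1,\ldots,\tau_n)$ as in Fact~\ref{f:NR}.

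\medskip
Fix $k$ with $j=j(z|k)\ge n$ and let $m=m_j$.
Consider two ordered structures on the graph $D_j$.
In the first every $P_l$ is empty, and in the second we add the tuple enumerating $D_j$ to $P_k$.
Their images under $\tau$ are distinguished by an atomic formula over $B$.
Let $A_k$ be the one on whose image it holds.
The entries of this formula are parameters and terms $\tau_i(x)$ with $x\in A_k$.
We call $i$ the coordinate of such a term.
The two structures agree on proper subsets, so every $x\in A_k$ contributes a term.
As $m>2$, the formula is an instance of some $R_t$ or $Q_t$.
Its entries are distinct, so it has at most $nm$ terms.

Terms with the same coordinate are joined to each parameter in the same way.
By (ii) two of them cannot lie in one block of index greater than $j$.
Every such block has more than $nm$ entries, so it contains a parameter.
Pairs from different blocks are uncolored, so two terms with the same coordinate cannot lie in two different blocks of index greater than $j$ either.
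Hence the blocks of index greater than $j$ contain at most $n$ terms in total.
By (i) the blocks of index less than $j$ cannot hold all the other terms, so there is a block of index $j$.
As $j$ is even, the formula is an instance of $R_{r_k}$ for a node $r_k\in S'$ with label $z|k$, and this block is the main block.

All other blocks have index greater than $j$, so there are at most $m+n$ terms.
Hence at least $m-2n\ge m/2$ vertices of $A_k$ contribute exactly one term, lying in the main block.
At least $m/2n$ of these terms have the same coordinate $i=i_k$.
By (iii) both red and blue occur among them.
The type of $(\tau_i(x),\tau_i(y))$, for $x<y$, depends only on whether $xy$ is an edge.
So throughout $U$ the map $\tau_i$ takes edges to one color and non-edges to the other.

Let $x$ be one of these vertices whose term has coordinate $i$.
Replace $x$ by a convex set $X_k$ of clones, so that $(A_k\setminus\{x\})\cup\{x'\}$ is an ordered copy of $A_k$ for every $x'\in X_k$.
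We may put any graph on $X_k$.
Choose it so that $\tau_i(X_k)$ is a copy of $D_{j^*(r_k)}$ under any embedding of the resulting structure $A'_k$ into $(\Sa U,<)$.
Then (b) shows that $Q_{r_k}(\tau_i(X_k))$ holds under any such embedding.

\medskip
Suppose that $k\ne l$ and $i_k=i_l=i$.
Embed $A'_k$ and $A'_l$ into $(\Sa U,<)$.
All pairs of distinct elements of $\tau_i(U)$ are colored, so $r_k$ and $r_l$ are comparable by (c).
Some value of $i_k$ occurs infinitely often, hence $z\in p[S']$.
\end{proof}

Theorem~A(3) follows from Propositions~\ref{p:catA} and \ref{p:catB} and Lemma~\ref{l:crit}.

\section{Graphs of bounded degree}\label{s:graphs}
We first work with countably many permutations and then reduce to a finite language.
A {\bf permutation structure} is a set equipped with permutations, their inverses, and possibly some unary relations.
It is {\bf repetitive} if every orbit has infinitely many isomorphic copies.
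A repetitive permutation structure has quantifier elimination.
Indeed, a conjunction of literals in $y$ either expresses $y$ as a term in another variable, or it asks $y$ to avoid finitely many terms and to lie in a fixed set which is empty or infinite.

\medskip
We use a generator $g_*$, and generators $g_{t,i}$ for $t\in\T$ and $1\le i\le|t|$.
Fix an enumeration of the generators.
List the nonempty labels as $u_1,u_2,\ldots$, each occurring infinitely often.
Below we choose finite sets $\Gamma_j$, each equipped with $|u_j|$ permutations without fixed points.

A {\bf box} over a node $t$ of length $K\ge1$ is a product $\Gamma_{j_1}\times\cdots\times\Gamma_{j_K}$ where $u_{j_k}=\ell(t|k)$ for all $k$.
Here $g_{t|k,i}$ acts by the $i$th permutation on the $k$th factor, and all other generators act trivially.
Let $\Sa X_S$ be the disjoint union of $\aleph_0$ copies of every box over a node of $S$, together with $\aleph_0$ cycles of $g_*$ of each finite length on which the other generators act trivially.
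Let $P_t$ be the set of points moved by $g_{t,1}$.
In any model of $\Th(\Sa X_S)$, the nodes $t$ for which $P_t$ contains a given point form a chain in $S$.

A formula is {\bf $j$-small} if it has at most $j$ parameters and is a boolean combination of equations $wx=y$, with $w$ a word of length at most $j$ in the first $j$ generators and their inverses.
Let $N_j$ be the finite set of nodes $t$ with label $u_j$ such that some $g_{t,i}$ is among the first $j$ generators.

\begin{lemma}\label{l:count}
The $\Gamma_j$ can be chosen so that the following holds for all $j$ and $S$.
Suppose that $2n\le|u_j|$, $\Sa N\equiv\Sa X_S$, and $\tau\colon\Gamma_j\to N^n$.
Suppose that the graph of each permutation of $\Gamma_j$ is the pullback of a $j$-small formula.
Then for at least a tenth of all $v\in\Gamma_j$, some coordinate of $\tau(v)$ lies in $\bigcup_{t\in N_j}P_t$.
\end{lemma}

\begin{proof}
We proceed by induction, requiring that no non-trivial reduced word of length at most
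\[
\rho_j=1+\sum_{i<j}3i\,|u_i|\,|\Gamma_i|
\]
fixes a point of $\Gamma_j$.
Suppose that the earlier $\Gamma_i$ are chosen and let $k=|u_j|$.
As free groups are residually finite, there is a finite group $G$ with generators $\gamma_1,\ldots,\gamma_k$ satisfying no relation of length at most $\rho_j$.
A {\bf candidate} is the set $G\times\{1,\ldots,m\}$ with permutations $(\gamma,a)\mapsto(\gamma_i\gamma,\pi_{i,\gamma}(a))$, where the $\pi_{i,\gamma}$ are arbitrary permutations.
All candidates meet the requirement.
Let $M=m|G|$.
As $m\to\infty$ there are $(m!)^{k|G|}=M^{kM-o(M)}$ candidates.

Suppose that the conclusion fails for a candidate, for some $S$ and some choice of the later $\Gamma_i$ meeting the requirement.
Failure is expressed by a sentence, so we may take $\Sa N=\Sa X_S$.
There is a set $A$ of at least $9M/10$ points whose coordinates all avoid $\bigcup_{t\in N_j}P_t$.
We describe the candidate with few bits.

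These coordinates are indexed by $A\times\{1,\ldots,n\}$.
Join two indices if a word of length at most $j$ in the first $j$ generators takes one point to the other, and choose a rooted spanning forest.
For each index which is not a root, record its parent and a connecting word.
If a root $a$ lies on a cycle of $g_*$, record the length of the cycle or that it exceeds $3jkM$.
If $a$ lies in a box, record which of the first $j$ generators move it.
For each factor $\Gamma_i$ on which they act, record either that $i>j$, or the value of $i<j$ together with the coordinate of $a$ in $\Gamma_i$.
The case $i=j$ is excluded by the choice of $A$.

By the requirement on the later $\Gamma_i$, these data determine which words of length at most $3jkM$ in the first $j$ generators fix $a$.
So they determine all $j$-small equations between the coordinates.
For each index also record the $j$-small equations relating it to the parameters.
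Each index has $O(M)$ possible records, with a constant independent of $S$ and of the later $\Gamma_i$.
Up to equivalence there are boundedly many choices for the formulas and for the equations between their parameters.
Hence there are at most $M^{kM/2+o(M)}$ possibilities for $A$ and the restrictions of the $k$ graphs to $A$.

These restrictions determine each permutation outside at most $M/5$ points.
So the conclusion fails for at most $M^{kM/2+kM/5+o(M)}$ candidates.
Take $m$ large and let $\Gamma_j$ be any other candidate.
\end{proof}

\begin{proposition}\label{p:perm}
The structures $\Sa X_S$ satisfy \textup{(A)} and \textup{(B)} of Lemma~\ref{l:crit}.
\end{proposition}

\begin{proof}
Suppose that $S+\alpha\subseteq S'$.
After renaming each $g_{t,i}$ as $g_{t+\alpha,i}$, a box over $t$ becomes a box over $t+\alpha$.
So $\Sa X_S$ embeds into a reduct of $\Sa X_{S'}$, and (A) follows by quantifier elimination.

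Let $\tau=(\tau_1,\ldots,\tau_n)$ be a trace definition of $\Sa X_S$ in $\Sa N\equiv\Sa X_{S'}$, and let $(t_k)_k$ be a branch of $S$ with $\ell(t_k)=z|k$.
For each $k\ge1$ choose $j_k$ with $u_{j_k}=z|k$, so large that the graphs of $g_{t_k,1},\ldots,g_{t_k,k}$ are pullbacks of $j_k$-small formulas.
Let $\Omega\subseteq(2^{S'})^n$ be the compact space of $n$-tuples of chains in $S'$.
Let $E_k\subseteq\Omega$ be the clopen set where one of the chains meets $N_{j_k}$.
Fix a copy of the box $\Gamma_{j_1}\times\cdots\times\Gamma_{j_K}$ over $t_K$.
Let $\mu_K$ be the image of its uniform measure under
\[
v\mapsto(\{t:\tau_i(v)\in P_t\})_{i\le n}.
\]
Applying Lemma~\ref{l:count} to each line in direction $k$ gives $\mu_K(E_k)\ge1/10$ when $2n\le k\le K$.
A weak limit point $\mu$ of the $\mu_K$ therefore has $\mu(E_k)\ge1/10$ for all $k\ge2n$.
So some point of $\Omega$ lies in infinitely many $E_k$.
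One of its $n$ chains has nodes with label $z|k$ for infinitely many $k$.
Hence $z\in p[S']$.
\end{proof}

\begin{proposition}\label{p:graph}
Each $\Sa X_S$ is trace equivalent to a graph of degree at most nine, which depends on $S$ in a Borel way.
\end{proposition}

\begin{proof}
Write the generators as $g_1,g_2,\ldots$ and let $X$ be the domain of $\Sa X_S$.
Let $\Sa Y$ have domain $X\times\Z$, a unary relation $U=X\times\{0\}$, and two permutations $\sigma$ and $\theta$.
Here $\sigma(x,i)=(x,i+1)$, and $\theta(x,2^j)=(g_jx,2^j)$ for $j\ge1$, with $\theta$ fixing all other points.
Then $\Sa Y$ is repetitive, and it interprets $\Sa X_S$ on $U$.

We show that $\Sa Y\le\Sa X_S$.
Let $\Sa N\succ\Sa X_S$ be sufficiently saturated.
Any countable set with a permutation embeds into $(N;g_*)$.
In this way we identify $\Z$ with the successor function, and $X\times\N_{\ge1}$ with $(x,j)\mapsto(g_jx,j)$, with substructures of $(N;g_*)$.
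For $i\in\Z$ choose $j(i)\ge1$ with $2^{j(i)}$ nearest to $i$, and set
\[
\tau_1(x,i)=x,\qquad\tau_2(x,i)=i,\qquad\tau_3(x,i)=(x,j(i)).
\]
By our convention on trees, the sets $P_t$ witness that $\Sa X_S$ is not totally transcendental.
So Fact~\ref{f:basic}(4) gives a map $\tau_4$ from $Y$ to a power of $N$ under which each set $X\times\{d\}$ and each set $X\times\{2^j+d:j\ge1\}$ is a pullback.

It remains to realize the graph of a word $w$ in $\sigma,\theta$ as a pullback.
Let $r$ be its length and $e$ be the exponent sum of $\sigma$.
Then $w(x,i)=(w_ix,i+e)$, where $w_i$ is a word in those $g_j$ with $|2^j-i|\le r$.
Outside a finite set of values of $i$ there are two cases.
If there is no such $j$ then $w_i$ is trivial.
Otherwise $i=2^j+d$ with $|d|\le r$ and $j(i)=j(i+e)=j$, and $w_i$ is a power of $g_j$ whose exponent depends only on $d$.
Now $\tau_4$ distinguishes the finitely many possibilities and $\tau_2$ detects the shift by $e$.
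The action of $w_i$ is detected by $\tau_3$ in the last case and by $\tau_1$ in all others.
So $(\tau_1,\tau_2,\tau_3,\tau_4)$ is a trace definition.

Finally, replace each $a\in Y$ by a vertex $a_0$ adjacent to four vertices $a_1,\ldots,a_4$.
Join $a_1$ to $(\sigma a)_2$ and $a_3$ to $(\theta a)_4$.
Attach $l$ leaves to $a_l$ for $1\le l\le4$, and attach five leaves to $a_0$ when $a\in U$.
This graph has degree at most nine and is mutually interpretable with $\Sa Y$.
All of the constructions are Borel in $S$.
\end{proof}

Theorem~A(4) follows from Propositions~\ref{p:perm} and \ref{p:graph} and Lemma~\ref{l:crit}.

\end{document}
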